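\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\be}{\partial_{\textnormal{e}}}
\newcommand{\bx}{\partial^{\textnormal{ext}}_{\textnormal{e}}}

\title{The size of the boundary in critical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growing ball $B(t)$ in planar first-passage percolation when a weight equals zero with the critical probability $1/2$. Damron, Hanson and Lam estimated the size of its boundary when zero weights are subcritical, and left this case open. For every critical distribution, with no moment assumption, we show that the boundary is fractal. Up to a subpolynomial factor, it is as large as the ball itself, and both sizes are given by a one-dimensional maximization formula. The exterior boundary is also fractal, but smaller by a power of the radius. The dimension of the boundary turns out to depend on the distribution. If the distribution function has a power law at zero, it is the dimension of a critical percolation cluster, which is $91/48$ on the triangular lattice. If the positive weights are bounded away from zero, it is strictly larger. For Bernoulli weights on the triangular lattice, it is the root $d_*\approx 91/48+1.3\times10^{-10}$ of $2\cos(\frac\pi3\sqrt{25-12d})=e^{-2\sqrt3\pi d}$.
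\end{abstract}

\section{Introduction}

We consider first-passage percolation (FPP) on the square lattice $\Z^2$, with weights on the edges, and on the triangular lattice $\T$, with weights on the vertices. Both lattices are drawn in the plane with edges of length one. To treat them together, we call the objects that carry weights \emph{cells}. The weights $(t_e)$ are i.i.d.\ and nonnegative, with distribution function $F$. The passage time $T(\gamma)$ of a path is the sum of the weights of its cells, $T(x,y)$ is the infimum of $T(\gamma)$ over paths from $x$ to $y$, and
\[
B(t)=\{x: T(0,x)\le t\}.
\]
See \cite{ADH} for a survey of the model. We use the two notions of boundary from \cite{DHL}.

\begin{df}
Let $V$ be a finite set of vertices.
\begin{enumerate}
\item The edge boundary $\be V$ consists of the edges with exactly one endpoint in $V$.
\item The edge exterior boundary $\bx V$ consists of the edges joining $V$ to the infinite component of its complement.
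\end{enumerate}
\end{df}

Damron, Hanson and Lam \cite{DHL} asked whether these boundaries are smooth or fractal. They worked on $\Z^d$ with $F(0)$ below the percolation threshold $p_c$. They showed that $\#\bx B(t)$ is of order $t^{d-1}$ for most $t$, and that the same holds for $\#\be B(t)$ under a weak moment condition. Assuming an exponential moment and a curvature condition, they obtained the bound $(\log t)^Ct^{d-1}$ for all large $t$. (In the plane, a proof of curvature has been announced in an unrefereed draft; see the discussion in \cite{Spece}.) The holes in $B(t)$ are studied in \cite{DGLS,MRS}. If $F(0)>p_c$, the ball is eventually infinite. The remaining case $F(0)=p_c$ was left open in \cite{DHL}, and it is our subject. From now on,
\begin{equation}\label{eq:critical}
F(0)=1/2,
\end{equation}
which is the threshold for both of our lattices. This is our only standing assumption.

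Under \eqref{eq:critical} there is no shape theorem, and time is not a good measure of size. Let $T_r$ be the least passage time of a path from $0$ to a vertex $x$ with $|x|\ge r$, and put
\[
\rho=\lim_{r\to\infty}T_r,\qquad R=R(t)=\max\{|x|:x\in B(t)\}.
\]
Depending on $F$, the time $\rho$ may be finite or infinite \cite{Zhang,DLW}. In both cases $B(t)$ is finite for $t<\rho$. Almost surely $T_r<\rho$ for every $r$, since there are infinitely many disjoint circuits of positive weights around $0$, and so $R(t)\to\infty$ as $t\uparrow\rho$. Our question is:
\begin{center}
{\it How do $\#\be B(t)$ and $\#\bx B(t)$ grow as functions of the radius $R$?}
\end{center}

Earlier work on the critical model has concentrated on $T_r$. For Bernoulli weights it is of order $\log r$ \cite{CCD} and satisfies a central limit theorem \cite{KZ}. Yao \cite{Yao1} found the limit of $T_r/\log r$ on $\T$, and this was extended to general weights in \cite{DHL2}. Damron, Lam and Wang \cite{DLW} determined the order of $\E T_r$ by showing that it is comparable to a passage time inside the invasion percolation cluster. That cluster has the same volume growth as a large critical percolation cluster \cite{Jarai}, so one might expect the same of $B(t)$. We will see that this is true for some distributions and false for others.

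All asymptotic statements about $B(t)$ refer to the limit $t\uparrow\rho$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means that $cg\le f\le Cg$. A \emph{dyadic} number is an integer power of two. We write $\pi_1(r)$ for the one-arm probability to distance $r$ in critical percolation, and $\pi_2(r)$ for the probability of one open and one closed arm. On $\T$, by \cite{LSW,SW},
\[
\pi_1(r)=r^{-5/48+o(1)}\quad\text{and}\quad\pi_2(r)=r^{-1/4+o(1)}.
\]

\subsection{Main results}

\subsubsection{Boundary and volume}
Let $G_r(b)=\prob(T_r\le b)$, and define the random quantity
\begin{equation}\label{eq:Phi}
\Phi(t)=\max\big\{r^2\,G_r(t-T_r): r\text{ dyadic},\ 1\le r\le R(t)\big\}.
\end{equation}

\begin{thm}\label{thm:formula}
On either lattice, almost surely,
\[
\#\be B(t)=R^{o(1)}\,\Phi(t)\quad\text{and}\quad \#B(t)=R^{o(1)}\,\Phi(t).
\]
\end{thm}

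\begin{rem}
The ball reaches distance $r$ at time $T_r$. There are about $r^2$ vertices at that distance, and $G_r(t-T_r)$ is the chance that a given one of them can be reached in the time that is left. The theorem says that this count is correct almost surely and at all late times. It also says that the boundary has the same exponent as the volume. When $F(0)<1/2$ and the weights have light tails, the two exponents are $1$ and $2$ for most times.
\end{rem}

\subsubsection{Dependence on the distribution}
Let $p_r>1/2$ be a percolation parameter whose correlation length is of order $r$ (see Section~\ref{sec:prelim}), and put
\[
a(r)=F^{-1}(p_r),\qquad\text{where } F^{-1}(u)=\inf\{x:F(x)\ge u\}.
\]
This is a positive nonincreasing function. It measures the cost of passing an obstacle of size $r$.

\begin{thm}\label{thm:dichotomy}
On either lattice, there is $c>0$ such that the following hold almost surely.
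\begin{enumerate}
\item[(a)] $R^{2-o(1)}\pi_1(R)\le\#\be B(t)\le R^{2-c}$ for all $t$ close enough to $\rho$.
\item[(b)] If $a(r^{1+\varepsilon})/a(r)\to0$ for every $\varepsilon>0$, then $\#\be B(t)=R^{2+o(1)}\pi_1(R)$.
\item[(c)] If $\liminf_{r\to\infty} a(r^2)/a(r)>0$, then $\#\be B(t)\ge R^{2+c}\pi_1(R)$ for all $t$ close enough to $\rho$.
\end{enumerate}
\end{thm}

\begin{rem}
The following examples use the polynomial bounds on $p_r-1/2$ given by (P2) and (P3) below.
\begin{enumerate}
\item If $F(x)-1/2=x^{\beta+o(1)}$ as $x\downarrow0$, with $0<\beta<\infty$, then (b) applies. On $\T$ we get $\#\be B(t)=R^{91/48+o(1)}$.
\item If the positive weights are bounded away from zero, then (c) applies.
\item If $F(x)-1/2=\exp(-x^{-\beta})$ near zero, then $a(r)\asymp(\log r)^{-1/\beta}$ and (c) applies. On $\Z^2$, $\rho<\infty$ exactly when $\beta<1$ \cite{DLW}. So the dichotomy here differs from the one for finiteness of $\rho$.
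\end{enumerate}
\end{rem}

\subsubsection{An exact exponent}

\begin{thm}\label{thm:exact}
On $\T$, let each weight be $0$ or $1$ with probability $1/2$. Let $d_*$ be the unique solution in $(91/48,2)$ of
\begin{equation}\label{eq:dstar}
2\cos\Big(\frac\pi3\sqrt{25-12d}\Big)=e^{-2\sqrt3\,\pi d}.
\end{equation}
Almost surely,
\[
\frac{\log\#\be B(t)}{\log R(t)}\to d_*\quad\text{and}\quad \frac{\log\#\be B(t)}{t}\to2\sqrt3\,\pi d_*.
\]
The same limits hold for $\#B(t)$.
\end{thm}

\begin{rem}
The left side of \eqref{eq:dstar} vanishes at $91/48$ and has derivative $8\pi/3$ there. Hence
\[
d_*-\frac{91}{48}\approx\frac3{8\pi}e^{-91\sqrt3\pi/24}\approx1.3\times10^{-10},
\]
a difference far too small to be seen in a simulation.
\end{rem}

\subsubsection{Exterior boundary}

\begin{thm}\label{thm:ext}
On either lattice, there is $c>0$ such that almost surely, for all $t$ close enough to $\rho$,
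\[
R^{1+c}\le\#\bx B(t)\le R^{2+o(1)}\pi_2(R).
\]
\end{thm}

On $\T$ the upper bound is $R^{7/4+o(1)}$. On both lattices $\pi_2(R)\le R^{-c}\pi_1(R)$ for large $R$, so by Theorem~\ref{thm:dichotomy}(a), all but a polynomially small fraction of the boundary lies around holes.

These results are planar and hold only up to factors $R^{o(1)}$. We do not compute the exponent for every distribution in Theorem~\ref{thm:dichotomy}(c), and the two bounds in Theorem~\ref{thm:ext} do not match. We do not address the questions about subcritical weights at the end of \cite{DHL}.

\subsection{Sketch of proofs}

\subsubsection{Theorem~\ref{thm:formula}}
A vertex of $B(t)$ at distance about $3r$ from the origin must be able to travel distance $r$ in time $t-T_r$. A first moment estimate then bounds the volume from above. For the lower bound we divide the available time among finitely many ranges of scales and use the second moment method. Multiscale arguments of this type are standard for exceptional points; see \cite{MWW} for a closely related one. We join the pieces with circuits of weight zero, so the construction loses a little probability but no time.

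To pass to the boundary, we show that few vertices lie deep inside $B(t)$. A large disc contained in $B(t)$ includes vertices that are unusually slow to reach, so the ball must have arrived there with time to spare. Large scales are cheaper to cross than small ones. The spare time could therefore have been spent at a larger radius, where it gains more volume. This means that deep vertices cannot account for the maximum in \eqref{eq:Phi}. The comparison of scales is Lemma~\ref{lem:growth}. Its proof adapts the counting of four-arm points in \cite{DLW}.

\subsubsection{Theorems~\ref{thm:dichotomy} and \ref{thm:exact}}
Compare $r=R$ with $r=R^{1-\theta}$ in \eqref{eq:Phi}. The factor $r^2$ loses $R^{2\theta}$. In case (c), the time gained is enough to cross about $\theta\log R$ closed circuits. These may occur at any of about $\log R$ scales, and the number of choices is $R^{c\theta\log(1/\theta)}$. For small $\theta$ the gain exceeds the loss. In case (b), the time gained pays for only $o(\log R)$ circuits at smaller scales, which does not change the exponent. For Bernoulli weights on $\T$, the lower tail of $T_r$ can be computed from the conformal loop ensemble CLE$_6$, and the maximization can be solved exactly.

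\subsubsection{Theorem~\ref{thm:ext}}
The exterior boundary contains a closed circuit, so the lower bound comes from the tortuosity of critical paths \cite{AB}. Each point on it has one closed arm and one arm that is almost open, which gives the upper bound.

\section{Preliminary results}\label{sec:prelim}

Write $t_e=F^{-1}(U_e)$ with $(U_e)$ i.i.d.\ uniform on $(0,1)$. A cell is \emph{$p$-open} if $U_e\le p$, and \emph{$p$-closed} otherwise. For $p=1/2$ we just say open and closed, so the open cells are those of weight zero. On $\Z^2$, closed paths and circuits are taken in the dual lattice. We write $|e|$ for the distance from the origin to the midpoint of a cell.

Let $D(x,r)$ be the set of vertices within distance $r$ of $x$. A \emph{crossing} of the annulus $A(x;r,s)$ is a path from $D(x,r)$ to a vertex at distance at least $s$ from $x$. Let $T(x;r,s)$ be the least passage time of a crossing. It depends only on cells whose distance from $x$ is in $[r-1,s+1]$. Circuits in an annulus are always understood to surround its center. We omit $x$ when it is $0$. Thus $T_s=T(0;0,s)$.

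For $j=1,2,4$, let $\pi_j(r,s)$ be the probability that $A(r,s)$ has, respectively, an open crossing, an open and a closed crossing, and four disjoint crossings that are alternately open and closed. Put $\pi_j(s)=\pi_j(r_0,s)$ for a large constant $r_0$. Let $L(p)$ be Kesten's correlation length. Put $p_r=\inf\{p>1/2:L(p)\le r\}$ for $r>r_0$, and $p_r=1$ for $r\le r_0$. Then $L(p_r)\asymp r$ \cite{Jarai}. A $p_r$-open cell has weight at most $a(r)$, and a $p_r$-closed cell has weight at least $a(r)$.

We use the Harris inequality and the following facts, which hold on both lattices. For (P1)--(P4), see \cite{Kesten,Nolin,Jarai}. For (P5), see \cite{Kesten}, \cite[Lemma~6.3]{DSV}, and \cite{DS,GPS}.
\begin{enumerate}
\item[(P1)] For each $\eta>0$ there is $c>0$ such that, for all large $s$ and all $r\ge s$, the annulus $A(s,(1+\eta)s)$ contains an open circuit with probability at least $c$. The same is true of a $p_r$-closed circuit.
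\item[(P2)] For $r_0\le r\le s\le s'$ we have $\pi_j(r,s')\asymp\pi_j(r,s)\pi_j(s,s')$. Changing the radii by bounded factors changes $\pi_j$ by a bounded factor. Moreover
\[
c\,r/s\le\pi_1(r,s)\le C(r/s)^c\quad\text{and}\quad \pi_4(r,s)\ge c(r/s)^{2-c}.
\]
\item[(P3)] $(p_r-1/2)\,r^2\pi_4(r)\asymp1$ for $r>r_0$.
\item[(P4)] For $s\ge \max\{r,r_0\}$, with probability at least $1-Ce^{-cs/r}$, there are a $p_r$-open circuit in $A(s,2s)$ and a $p_r$-open crossing of $A(s,4s)$.
\item[(P5)] Suppose that $s'\le r$. If the open arms in the definition of $\pi_j(s,s')$ are only required to be $p_r$-open, with all arms disjoint, then the probability increases by at most a constant factor.
\end{enumerate}

Since $G_r(0)\asymp\pi_1(r)$, these facts give
\begin{equation}\label{eq:trivial}
G_r(b)\ge c/r\quad(b\ge0),\qquad\Phi(t)\ge cR^2\pi_1(R)\ge cR .
\end{equation}

Let $\mathcal G(x,s)$ be the event that $A(x;s/2,s)$ and $A(x;2s,4s)$ contain open circuits and that $A(x;s/2,4s)$ has an open crossing. It is decreasing in the weights, and it has probability at least $c$ for large $s$. On this event,
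\begin{equation}\label{eq:glue}
T(x;r,s')\le T(x;r,s)+T(x;2s,s')\qquad(r\le s/2,\ s'\ge4s).
\end{equation}

We will often use two elementary observations. First, a random variable $Y$ with distribution function $H$ satisfies
\begin{equation}\label{eq:quantile}
\prob(H(Y)\le u)\le u.
\end{equation}
Second, by the Borel--Cantelli lemma, an estimate that fails with probability at most $Cn^{-c}$ holds almost surely for all large dyadic $n$. Whenever a time $t$ is given, $n$ denotes the dyadic number with $n/2<R(t)\le n$.

The first lemma says that a small number of defects does not affect the arm probabilities much.

\begin{lem}\label{lem:defects}
Let $j\in\{1,2\}$ and $\eta>0$. There is $\varepsilon>0$ such that the following holds for large $s$. In the event defining $\pi_j(s)$, replace the open arm by a path with at most $\varepsilon\log s$ cells that are $p_s$-closed, disjoint from the closed arm if $j=2$. The resulting event has probability at most $s^\eta\pi_j(s)$.
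\end{lem}

\begin{proof}
Fix a large $\Lambda$ and consider the annuli $A(2\Lambda^i,\Lambda^{i+1})$ for $1\le i\le m=\lfloor\log s/\log\Lambda\rfloor-1$. They use disjoint sets of cells. In all but at most $\varepsilon\log s$ of them, the event in (P5) occurs. Sum over the set of exceptional annuli. By (P5) and (P2), the probability is at most
\[
2^m\,\Lambda^{C\varepsilon\log s}\prod_{i=1}^mC\pi_j(\Lambda^i,\Lambda^{i+1})\le C^m\Lambda^{C+C\varepsilon\log s}\,\pi_j(s).
\]
Take $\Lambda$ large and then $\varepsilon$ small.
\end{proof}

Next we show that open circuits can be joined by paths with few closed cells, all of them cheap.

\begin{lem}\label{lem:cheap}
There are a constant $k_0$ and nonnegative random variables $X_k,J_k$ for $k\ge k_0$ with the following properties.
\begin{enumerate}
\item[(i)] $X_k$ depends only on cells with $2^{k-4}\le|e|\le2^{k+6}$. Also $\E X_k^{3/2}\le C$ and $\prob(J_k>j)\le Ce^{-c2^j}$.
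\item[(ii)] Let $\sigma,\sigma'$ be disjoint open circuits in $A(2^{k'},2^{k''})$, where $k'\ge k_0$. Then they are joined by a path lying between them with at most $\sum_{k=k'-1}^{k''}X_k$ closed cells. Each of these cells has weight at most $\max_{k'-1\le k\le k''}a(2^{k-J_k})$.
\end{enumerate}
Here we set $X_{k_0-1}$ and $J_{k_0-1}$ by the same definitions as for larger $k$.
\end{lem}

\begin{proof}
For $k$ larger than a suitable constant, let $I_k$ be the least $j\ge0$ for which there are a circuit in $A(2^k,2^{k+1})$ and a crossing of $A(2^k,2^{k+2})$ that are both $p_{2^{k-j}}$-open. Let $\Gamma_k$ be the union of such a circuit and a minimal such crossing. Take $k_0$ large and put $J_k=3+\max_{|i-k|\le3}I_i$. The tail bound on $J_k$ follows from (P4).

For $j\ge3$ and $\ell=2^{k-j}>r_0$, let $N_{k,j}$ be the number of cells $e$ such that
\begin{itemize}
\item $2^k\le|e|<2^{k+1}$ and $1/2<U_e\le p_\ell$;
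\item four disjoint arms go from $e$ to distance $\ell$, and they are alternately $p_\ell$-open and closed.
\end{itemize}
For $\ell\le r_0$, let $N_{k,j}$ count all cells with $2^k\le|e|<2^{k+1}$. Define $X_k=N_{k,J_k}$.

Let $q=p_\ell-1/2$. By (P5) and (P3), $\E N_{k,j}\le C4^kq\,\pi_4(\ell)\le C4^j$. Two cells at distance $d\ge\ell/4$ are both counted with probability at most $Cq^2\pi_4(\ell)^2$. If $d<\ell/4$, we use two discs of radius $d/3$ and one annulus around both cells, and obtain the bound
\[
Cq^2\pi_4(d)^2\pi_4(d,\ell)\le Cq^2\pi_4(\ell)^2(\ell/d)^{2-c}.
\]
(Here $\pi_4(d)=1$ for $d\le r_0$.) Summing over pairs gives $\E N_{k,j}^2\le C16^j$. This also holds trivially when $\ell\le r_0$. By H\"older's inequality,
\[
\E X_k^{3/2}\le\sum_j(\E N_{k,j}^2)^{3/4}\,\prob(J_k=j)^{1/4}\le C.
\]
This proves (i).

For (ii), say that $\sigma$ is the inner circuit. Call a cell \emph{allowed} if it is open or belongs to some $\Gamma_k$. The union of the $\Gamma_k$ is connected and unbounded, and it starts inside $\sigma$. So there is an allowed path from $\sigma$ to $\sigma'$. Choose a self-avoiding one, $\gamma$, that lies between the circuits and has as few closed cells as possible.

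Let $e$ be the $i$th closed cell of $\gamma$. Let $V$ consist of the vertices on or inside $\sigma$, together with those that can be reached from $\sigma$ by an allowed path with fewer than $i$ closed cells. The \emph{boundary cells} of $V$ are the edges leaving $V$ on $\Z^2$, and the vertices outside $V$ and adjacent to it on $\T$. They are all closed. By the minimality of $\gamma$, the set $V$ does not meet $\sigma'$, and $e$ is the only boundary cell on $\gamma$. The boundary cells separate $\sigma$ from $\sigma'$, so they contain a closed circuit around $\sigma$. This circuit must pass through $e$.

Suppose that $2^k\le|e|<2^{k+1}$. The closed circuit gives two closed arms from $e$. The two parts of $\gamma$, continued along $\sigma$ and $\sigma'$ if necessary, give two allowed arms that alternate with them. All three circuits surround the origin, so the four arms reach distance $2^{k-3}$. An allowed cell within this distance of $e$ is open or belongs to some $\Gamma_l$ with $|l-k|\le3$. In either case it is $p_{2^{k-J_k}}$-open. Hence $e$ is counted by $X_k$, and $t_e\le a(2^{k-J_k})$.
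\end{proof}

\begin{lem}\label{lem:growth}
There is a constant $C_1$ such that for each $\varepsilon\in(0,1)$, almost surely, for all large $r$ and all $r'\ge r$,
\[
T_{r'}-T_r\le C_1\big[\log(r'/r)+\varepsilon\log r'\big]\,a(r^{1-\varepsilon}).
\]
\end{lem}

\begin{proof}
The sequence $(X_k)$ splits into finitely many independent sequences with bounded moments of order $3/2$. By the strong law of large numbers, $\sum_{i\le k}(X_i-\E X_i)=o(k)$ almost surely. Also $J_k=o(k)$ almost surely. By (P1), almost surely, for all large $r\le r'$ there are open circuits $\sigma$ in $A(r^{1-\varepsilon/2},r)$ and $\sigma'$ in $A(r',r'^{\,1+\varepsilon/2})$. A path attaining $T_r$ meets $\sigma$. So $T_{r'}-T_r$ is at most the passage time of the path in Lemma~\ref{lem:cheap}(ii). That path has at most $C[\log(r'/r)+\varepsilon\log r']+o(\log r')$ closed cells, each of weight at most $a(r^{1-\varepsilon})$.
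\end{proof}

\section{Proofs of Theorems}

\subsection{Proof of Theorem~\ref{thm:formula}}

\subsubsection{Upper bound on the volume}
For dyadic $r\ge4$, let $S_r$ be the set of vertices with $3r\le|x|<6r$. A self-avoiding path from $0$ to $x\in S_r$ has an initial part that reaches distance $r$ from $0$, and a disjoint final part that starts at distance at least $r$ from $x$. Therefore
\[
x\in B(t)\cap S_r\quad\Longrightarrow\quad G_r(T(x;0,r))\le G_r(t-T_r).
\]
Fix $\varepsilon>0$. By \eqref{eq:quantile} and Markov's inequality,
\begin{equation}\label{eq:count}
\#\{x\in S_r:G_r(T(x;0,r))\le u\}\le n^\varepsilon r^2u
\end{equation}
with probability at least $1-Cn^{-\varepsilon}$. Hence almost surely, for all large dyadic $n$, \eqref{eq:count} holds for all dyadic $r\le n$ and all dyadic $u\in[c/n,1]$. By \eqref{eq:trivial}, we may take $u$ to be $G_r(t-T_r)$ rounded up to a dyadic number. Summing over $r$ gives
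\[
\#B(t)\le C+Cn^\varepsilon(\log n)\,\Phi(t).
\]
As $\varepsilon$ is arbitrary, $\#B(t)\le R^{o(1)}\Phi(t)$.

\subsubsection{Lower bound on the volume}

\begin{prop}\label{prop:lower}
Let $m\ge20$ be an integer and $\delta=1/m$. There is $c>0$ such that for all large $r$, uniformly in $b\ge0$,
\[
\prob\big(\#\{x:T(0,x)\le T_r+b\}\ge r^{2-18\delta}G_r(b)\big)\ge1-r^{-c}.
\]
\end{prop}

\begin{proof}
Constants in this proof may depend on $m$. Put $\ell_j=r^{j\delta}$, $J=m-9$ and $\ell=\ell_{J+1}=r^{1-8\delta}$. For $1\le j\le J$, let $Y_j(x)=T(x;2\ell_j,\ell_{j+1})$, and let $H_j$ be its distribution function. By (P2), $H_j(0)\ge cr^{-\delta}$.

\medskip\noindent{\it Step 1: dividing the time.}
The variables $Y_j(0)$ are independent, and their sum is at most $T_r$. Each $H_j(Y_j(0))$ lies in one of at most $C\log r$ intervals $(u/2,u]$ with $u$ dyadic. So there are dyadic $u_1,\ldots,u_J$ for which the event
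\[
\Big\{\sum_jY_j(0)\le b,\quad H_j(Y_j(0))\in(u_j/2,u_j]\text{ for all }j\Big\}
\]
has probability at least $G_r(b)(C\log r)^{-J}$. By \eqref{eq:quantile}, its probability is at most $\prod_ju_j$. Let $b_1,\ldots,b_J$ be the values of the $Y_j(0)$ at one outcome in this event. Put $g_j=H_j(b_j)$ and $g=\prod_jg_j$. Then
\begin{equation}\label{eq:split}
\sum_jb_j\le b,\qquad g_j\ge cr^{-\delta},\qquad g\ge G_r(b)(C\log r)^{-J}.
\end{equation}

\medskip\noindent{\it Step 2: many fast vertices in one disc.}
Call $x$ \emph{good} if $T(x;0,\ell_1)=0$ and if, for each $j\le J$, we have $Y_j(x)\le b_j$ and $\mathcal G(x,\ell_j)$ occurs. By \eqref{eq:glue}, a good vertex has $T(x;0,\ell)\le b$. Fix a vertex $y$, and let $Z$ be the number of good vertices in $D(y,\ell/8)$. The Harris inequality gives $\E Z\ge c\,\ell^2r^{-\delta}g$.

Suppose that $3\ell_k<|x-x'|\le3\ell_{k+1}$, where $1\le k\le J$. The variables $Y_j(x),Y_j(x')$ for $j<k$, and $Y_j(x)$ for $j\ge k+2$, are independent. So the probability that $x$ and $x'$ are both good is at most
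\[
\prod_{j<k}g_j^2\prod_{j\ge k+2}g_j\le Cg^2r^{2\delta}\,\ell/\ell_k .
\]
There are at most $C\ell^2\ell_{k+1}^2$ such pairs, so they contribute at most $Cg^2\ell^4r^{3\delta}$ to $\E Z^2$. Pairs with $|x-x'|\le3\ell_1$ contribute at most $C\ell^2r^{2\delta}g$, which is smaller because $g\ge c/\ell$. Thus $\E Z^2\le Cr^{5\delta}(\E Z)^2$.

Let $E(y)$ be the event that at least $\E Z/2$ vertices of $D(y,\ell/8)$ are joined to a vertex at distance at least $\ell/2$ from $y$ by a path of passage time at most $b$. This event is decreasing in the weights, and depends only on cells within distance $\ell/2+1$ of $y$. By the Paley--Zygmund inequality,
\[
q:=\prob(E(y))\ge cr^{-5\delta}.
\]

\medskip\noindent{\it Step 3: attaching such a disc to the ball.}
Let $s\in[r^{1-\delta},r/8]$. Let $\Lambda$ be a maximal $10\ell$-separated set of vertices with $2.5s\le|y|\le3.5s$. For $y\in\Lambda$, let $W_y$ be the event that
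\begin{itemize}
\item $E(y)$ occurs and $A(y;\ell/4,\ell/2)$ contains an open circuit;
\item an open path joins $D(y,\ell/4)$ to the complement of $\{z:s<|z|<8s\}$.
\end{itemize}
By the Harris inequality, $\prob(W_y)\ge cq\,\pi_1(\ell,s)$.

Let $y\neq y'$ be at distance $d$. The event $W_y\cap W_{y'}$ implies $E(y)$, $E(y')$, open crossings of $A(y;\ell,d/3)$ and $A(y';\ell,d/3)$, and, if $2d<s$, an open crossing of $A(y;2d,s)$. These events are independent, so (P2) gives
\[
\prob(W_y\cap W_{y'})\le Cq^2\pi_1(\ell,s)^2\,s/d .
\]
The sum of $s/d$ over pairs is at most $C(\#\Lambda)^2$. Also
\[
\sum_y\prob(W_y)\ge c(s/\ell)^2q\,(\ell/s)\ge cr^{2\delta}\ge1.
\]
By the second moment method, some $W_y$ occurs with probability at least $c$. By the Harris inequality again, with probability at least $c$ there are in addition open circuits in both $A(s,2s)$ and $A(4s,8s)$.

This last event depends only on cells with $s-1\le|e|\le8s+1$. We apply it with $s=16^ir^{1-\delta}$, which gives at least $c\log r$ independent trials. With probability at least $1-r^{-c}$, one of them succeeds. In that case a path attaining $T_r$ meets both large circuits, and one of them is joined by an open path to the open circuit around $y$. Each path counted in $E(y)$ meets that small circuit. So at least $\E Z/2$ vertices satisfy $T(0,x)\le T_r+b$. Finally, by \eqref{eq:split}, $\E Z/2\ge r^{2-18\delta}G_r(b)$ for large $r$.
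\end{proof}

For each dyadic $r$, apply the proposition to the finite ones among the numbers
\[
b(u)=\inf\{b\ge0:G_r(b)\ge u\},\qquad u\in[c/r,1]\text{ dyadic}.
\]
There are at most $C\log r$ of them. Given any $b\ge0$, we can choose $u$ in $(G_r(b)/2,G_r(b)]$, and then $b(u)\le b$ and $G_r(b(u))\ge u$. So almost surely, for all large dyadic $r$ and all $b\ge0$,
\[
\#B(T_r+b)\ge\tfrac12r^{2-18\delta}G_r(b).
\]
By \eqref{eq:trivial}, a maximizer $r$ in \eqref{eq:Phi} is at least $c\sqrt R$. We take $b=t-T_r$ and let $\delta\to0$. Together with the upper bound, this gives
\begin{equation}\label{eq:volume}
\#B(t)=R^{o(1)}\Phi(t).
\end{equation}

\subsubsection{From the volume to the boundary}
Since $\#\be B(t)\le6\#B(t)$, only a lower bound is needed. Fix a small $\theta>0$. Let $h$ be the dyadic number in $[n^\theta,2n^\theta)$, and put
\[
\kappa=4C_1(\log h)\,a(n^{1/4}).
\]
By Lemma~\ref{lem:growth} with $\varepsilon=\theta$, almost surely, for all large $n$,
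\begin{equation}\label{eq:spare}
T_{rh^2}-T_r\le\kappa\qquad\text{for }n^{1/3}\le r\le n.
\end{equation}

Call a vertex $y$ \emph{slow} if $T(y;0,h)\ge\kappa$, and let $p$ be the probability of this. If $\eta>0$ is a small enough constant, there is room between the radii $\sqrt h$ and $h/2$ for $\lceil4C_1\log h\rceil$ annuli of ratio $1+\eta$ that use disjoint sets of cells. If each of them contains a $p_{n^{1/4}}$-closed circuit, then the center is slow. So (P1) gives
\[
p\ge h^{-M},
\]
where $M$ does not depend on $\theta$. Put $w=h^{M+3}$, and call $x$ \emph{deep} if $D(x,w)\subseteq B(t)$. We will show that
\begin{equation}\label{eq:deep}
\#\{x:x\text{ is deep}\}\le n^{-\theta/3}\,\Phi(t)
\end{equation}
for all $t$ close to $\rho$, provided that $\theta$ is small enough.

Let $\Lambda$ be a maximal $3h$-separated set of vertices. Its points are slow independently of one another. By the Chernoff bound, almost surely, for all large $n$, every disc $D(x,w)$ with $|x|\le n$ contains at least $cp(w/h)^2$ slow points of $\Lambda$. Counting pairs of a deep vertex and a nearby slow point, we find
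\begin{equation}\label{eq:double}
\#\{x:x\text{ is deep}\}\le\frac{Ch^2}{p}\,\#\{y\in\Lambda\cap B(t):y\text{ is slow}\}.
\end{equation}
The points with $|y|<6n^{1/3}$ contribute at most $Ch^{M+2}n^{2/3}$ to the right side. This is at most $n^{3/4}$ for small $\theta$.

Every other $y$ lies in some $S_r$ with $r$ dyadic and $n^{1/3}\le r\le n$. If $y\in B(t)\cap S_r$ is slow, then splitting a path from $0$ to $y$ into three disjoint parts shows that
\[
T(y;2h,r)\le b_r:=t-T_r-\kappa .
\]
In particular we may assume that $b_r\ge0$. Let $H$ be the distribution function of $T(y;2h,r)$. This variable is independent of the event that $y$ is slow. By \eqref{eq:quantile}, the expected number of slow $y\in\Lambda\cap S_r$ with $H(T(y;2h,r))\le u$ is at most $Cp(r/h)^2u$. We argue as in \eqref{eq:count}, with $h^{1/2}$ in place of $n^\varepsilon$. Almost surely, for all large $n$, the contribution of $S_r$ to the right side of \eqref{eq:double} is at most
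\begin{equation}\label{eq:shell}
Ch^{1/2}\,r^2H(b_r).
\end{equation}

Now put $r'=rh^2$. By \eqref{eq:spare}, $t-T_{r'}\ge b_r\ge0$. So $r'\le R$, and $r'$ is admissible in \eqref{eq:Phi}. We bound $G_{r'}(b_r)$ from below by requiring an open path from $0$ to distance $h$, a crossing of $A(2h,r)$ of time at most $b_r$, an open crossing of $A(2r,r')$, and the events $\mathcal G(0,h)$ and $\mathcal G(0,r)$. By \eqref{eq:glue}, the Harris inequality and (P2),
\[
\Phi(t)\ge r'^2G_{r'}(b_r)\ge c\,r^2h^4\cdot h^{-1}\cdot H(b_r)\cdot h^{-2}=c\,h\,r^2H(b_r).
\]
Thus \eqref{eq:shell} is at most $Ch^{-1/2}\Phi(t)$. Summing over $r$, and using $\Phi(t)\ge cn$ for the term $n^{3/4}$, we obtain \eqref{eq:deep}.

By \eqref{eq:volume} and \eqref{eq:deep}, at least half of the vertices of $B(t)$ are not deep. Each of these is within distance $Cw$ of an edge of $\be B(t)$. Hence $\#\be B(t)\ge cw^{-2}\#B(t)$. Since $w\le Cn^{(M+3)\theta}$ and $\theta$ is arbitrarily small, the proof of Theorem~\ref{thm:formula} is complete.\qed

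\subsection{Proof of Theorem~\ref{thm:dichotomy}}
By Theorem~\ref{thm:formula}, it is enough to estimate $\Phi(t)$. Note that $T_R\le t<T_{2R}$ once $R\geq 1$.

\begin{proof}[Proof of (a)]
The lower bound is \eqref{eq:trivial}. For the upper bound, fix a small $\theta>0$. The terms of \eqref{eq:Phi} with $r\le R^{1-\theta}$ are at most $R^{2-2\theta}$. For $r>R^{1-\theta}$, Lemma~\ref{lem:growth} gives
\[
t-T_r\le C\theta(\log r)\,a(\sqrt r),
\]
where $C$ does not depend on $\theta$. By (P1) and the Chernoff bound, with probability at least $1-r^{-c}$ there are $c\log r$ disjoint $p_{\sqrt r}$-closed circuits around $0$ within distance $\sqrt r$. On this event $T_r\ge c(\log r)a(\sqrt r)$. So if $\theta$ is small enough, then $G_r(t-T_r)\le r^{-c}$, and these terms are at most $R^{2-c}$.
\end{proof}

\begin{proof}[Proof of (b)]
The terms with $r\le R^{1/3}$ are negligible by \eqref{eq:trivial}. Let $r>R^{1/3}$, fix a small $\varepsilon>0$, and put $s=r^{1-2\varepsilon}$. By Lemma~\ref{lem:growth} and the hypothesis on $a$,
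\[
t-T_r\le C(\log r)\,a(r^{1-\varepsilon})=o(\log r)\,a(s).
\]
A path with at most this passage time has $o(\log r)$ cells that are $p_s$-closed. By Lemma~\ref{lem:defects} and (P2),
\[
r^2G_r(t-T_r)\le r^{2+o(1)}\pi_1(s)\le r^{2+2\varepsilon+o(1)}\pi_1(r)\le R^{2+2\varepsilon+o(1)}\pi_1(R).
\]
Let $\varepsilon\to0$ and combine this with (a).
\end{proof}

\begin{proof}[Proof of (c)]
Fix $\theta\in(0,1/4)$, and let $r$ be a dyadic number within a factor two of $n^{1-\theta}$. The constants below do not depend on $\theta$. By (P1) and the Chernoff bound, almost surely, for all large $n$, the annulus $A(2r,n/4)$ contains $c\theta\log n$ disjoint $p_n$-closed circuits. By the hypothesis on $a$,
\begin{equation}\label{eq:budget}
t-T_r\ge c\theta(\log n)\,a(n)\ge c\theta(\log n)\,a(n^{1/8}).
\end{equation}

Let $\mathcal I$ be the set of $i$ for which $s_i=2^{10i}$ lies in $[n^{1/4},n^{1/2}]$. Then $\#\mathcal I\ge c\log n$. For $i\in\mathcal I$, put $M_i=A(8s_i,16s_i)$, and let $W_i$ be the event that
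\begin{itemize}
\item $M_i$ contains a closed circuit;
\item there are open circuits in $A(s_i,2s_i)$ and $A(64s_i,128s_i)$, joined by a path between them of passage time at most $Ka(n^{1/8})$.
\end{itemize}
The three circuits exist with probability at least $c$, by (P1) and independence. By Lemma~\ref{lem:cheap}, if $K$ is a large enough constant, then with probability at least $1-c/2$ any two such open circuits can be joined as required. So $\prob(W_i)\ge c/2$.

For $I=\{i_1<\cdots<i_j\}\subseteq\mathcal I$, let $E_I$ be the event that $W_i$ occurs for all $i\in I$, and that there are open crossings of
\[
A(0,2s_{i_1}),\quad A(64s_{i_1},2s_{i_2}),\quad\ldots,\quad A(64s_{i_j},r).
\]
On $E_I$ we have $T_r\le jKa(n^{1/8})$. Also, on $E_I$, the annulus $M_i$ contains a closed circuit exactly when $i\in I$. So the events $E_I$ are disjoint.

The open crossings use disjoint sets of cells, and all of them exist if $T_r=0$. So the product of their probabilities is at least $c\,\pi_1(r)$. They do not use any cell of the annuli $M_i$ with $i\in I$. Conditionally on the weights in these annuli, every event in the definition of $E_I$ is decreasing in the other weights. Moreover, the conditional probability of $W_i$ depends only on the weights in $M_i$. The Harris inequality therefore gives $\prob(E_I)\ge c^{j+1}\pi_1(r)$, and hence
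\[
G_r\big(jKa(n^{1/8})\big)\ge\binom{\#\mathcal I}{j}c^{j+1}\pi_1(r)\ge c\Big(\frac{c\log n}{j}\Big)^j\pi_1(r).
\]
By \eqref{eq:budget}, we may use this with $j=\lfloor c_1\theta\log n\rfloor$, for a constant $c_1>0$. Since $\pi_1(r)\ge\pi_1(R)$, we get
\[
\Phi(t)\ge R^{2-2\theta+c_1\theta\log(c/\theta)-o(1)}\,\pi_1(R).
\]
For small $\theta$ the exponent is larger than $2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
In this section the lattice is $\T$ and the weights are Bernoulli. We use the following results.
\begin{enumerate}
\item[(C1)] Almost surely, $T_r/\log r\to\mu:=1/(2\sqrt3\pi)$ \cite{Yao1}.
\item[(C2)] Fix $L>0$. As $s\to\infty$, the time $T(0;s,e^Ls)$ converges in distribution to the number $N_L$ of loops of CLE$_6$ in the unit disc that surround the disc of radius $e^{-L}$. This follows from Yao's color-switching identity and the convergence of percolation interfaces; see \cite{Yao1,CN}. Different conventions at the ends of a crossing change its time by a bounded amount, which does not matter below.
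\item[(C3)] The increments of minus the logarithm of the conformal radius, seen from $0$, of the successive CLE$_6$ loops around $0$ are i.i.d. A variable $\xi$ with their common law satisfies \cite{SSW}
\[
\E e^{x\xi}=\frac{1}{2\cos\big(\pi\sqrt{1/9+4x/3}\big)}\qquad(0\le x<5/48).
\]
\end{enumerate}
For $\lambda>0$, define $X(\lambda)\in(0,5/48)$ by
\begin{equation}\label{eq:X}
2\cos\Big(\pi\sqrt{1/9+4X(\lambda)/3}\Big)=e^{-\lambda}.
\end{equation}
The function $X$ is smooth and has a positive derivative. The next lemma is a form of the large deviation estimates for nested loops in \cite{MWW}, which were applied to critical FPP in \cite{Yao2}. We include a proof.

\begin{lem}\label{lem:mgf}
For each $\lambda>0$, we have $\E e^{-\lambda T_r}=r^{-X(\lambda)+o(1)}$ as $r\to\infty$.
\end{lem}

\begin{proof}
Constants may depend on $\lambda$. Write $X=X(\lambda)$. Let $\nu(L)$ be the number of renewals in $(0,L]$ of the renewal process with steps $\xi$. By the Koebe quarter theorem, $\nu(L-\log4)\le N_L\le\nu(L)$. By \eqref{eq:X}, $e^{-\lambda+X\xi}$ is a probability density with respect to the law of $\xi$. Tilting each step by this density gives
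\[
\E e^{-\lambda\nu(L)}=e^{\lambda-XL}\,\widetilde\E e^{-XO_L},
\]
where $O_L$ is the overshoot over $L$. The tilted steps have finite mean, so the overshoots are tight. Hence $\E e^{-\lambda N_L}\asymp e^{-XL}$, uniformly in $L\ge2$.

Fix a large $\Lambda$. Let $Y_i=T(0;2\Lambda^i,\Lambda^{i+1})$ for $1\le i\le m=\lfloor\log r/\log\Lambda\rfloor-2$. These variables are independent, and their sum is at most $T_r$. Conversely, we can join the crossings by \eqref{eq:glue}, using open crossings for the first and last few scales. The Harris inequality then gives
\[
c^m\Lambda^{-C}\prod_i\E e^{-\lambda Y_i}\le\E e^{-\lambda T_r}\le\prod_i\E e^{-\lambda Y_i}.
\]
By (C2), $\E e^{-\lambda Y_i}\asymp\Lambda^{-X}$ for all large $i$, with constants that do not depend on $\Lambda$. So every limit point of $\log\E e^{-\lambda T_r}/\log r$ is within $C/\log\Lambda$ of $-X$. Let $\Lambda\to\infty$.
\end{proof}

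Let $\lambda_*$ be the unique solution of
\[
\mu\lambda=2-X(\lambda).
\]
Substituting $X=2-d$ and $\lambda=d/\mu$ in \eqref{eq:X} gives \eqref{eq:dstar}. On $[91/48,2]$, the left side of \eqref{eq:dstar} increases from $0$ to $1$ and the right side decreases. So the solution is unique, and $d_*=\mu\lambda_*=2-X(\lambda_*)$.

By (C1), almost surely, $t=(\mu+o(1))\log R$, and
\begin{equation}\label{eq:linear}
t-T_r=\mu\log(R/r)+o(\log R)\qquad\text{uniformly for }1\le r\le R.
\end{equation}
By Markov's inequality and Lemma~\ref{lem:mgf},
\[
r^2G_r(t-T_r)\le r^2e^{\lambda_*(t-T_r)}\,\E e^{-\lambda_*T_r}\le r^{2-X(\lambda_*)}(R/r)^{\mu\lambda_*}R^{o(1)}=R^{d_*+o(1)}.
\]
Here the expectation is a deterministic function of $r$. Thus $\Phi(t)\le R^{d_*+o(1)}$.

For the lower bound, put $v=X'(\lambda_*)>0$, and tilt the law of $T_r$ by $e^{-\lambda_*T_r}$. Lemma~\ref{lem:mgf} and Markov's inequality, applied at parameters close to $\lambda_*$, show that $T_r/\log r\to v$ in probability under the tilted law. Therefore, for each $\varepsilon>0$,
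\[
G_r\big((v+\varepsilon)\log r\big)\ge r^{-X(\lambda_*)+\lambda_*(v-\varepsilon)-o(1)}.
\]
Let $\beta=\mu/(\mu+v+2\varepsilon)$, and let $r$ be dyadic and within a factor two of $R^\beta$. By \eqref{eq:linear}, eventually $t-T_r\ge(v+\varepsilon)\log r$. Hence
\[
\frac{\log\Phi(t)}{\log R}\ge\beta\lambda_*(\mu+v-\varepsilon)-o(1)=d_*\,\frac{\mu+v-\varepsilon}{\mu+v+2\varepsilon}-o(1).
\]
Letting $\varepsilon\to0$, we find that $\Phi(t)=R^{d_*+o(1)}$. The theorem now follows from Theorem~\ref{thm:formula} and the relation $t\sim\mu\log R$.\qed

\subsection{Proof of Theorem~\ref{thm:ext}}
The \emph{exterior cells} of $B(t)$ are the edges of $\bx B(t)$ on $\Z^2$, and the endpoints of these edges outside $B(t)$ on $\T$. They are all closed, since $B(t)$ could otherwise be enlarged at no cost. Because $B(t)$ is finite and connected, they form a connected set, in the dual lattice in the case of $\Z^2$ \cite{Timar}. This set contains a closed circuit around $B(t)$, whose diameter is at least $R$.

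\subsubsection{Lower bound}
The tortuosity theorem of Aizenman and Burchard \cite{AB} gives a number $\alpha>1$ with the following property: the probability that $A(m,2m)$ has a closed crossing with fewer than $m^\alpha$ cells tends to zero as $m\to\infty$.

Take $m=\sqrt n$ and tile the plane with squares of side $m/2$. Choose a vertex $z$ in each square, and call the square \emph{bad} if $A(z;m,2m)$ has such a short crossing. These events have a bounded range of dependence, and their probabilities tend to zero. The number of connected sets of $k$ squares containing a given square is at most $C^k$. By a union bound, with probability at least $1-Cne^{-c\sqrt n}$, every connected set of $k\ge c\sqrt n$ squares that meets $D(0,2n)$ contains at least $k/2$ squares that are not bad.

We apply this to the squares visited by the closed circuit around $B(t)$. The circuit crosses the annulus of each of these squares. At least $c\sqrt n$ of the squares are not bad and have disjoint annuli. So the circuit has at least $c\sqrt n\,m^\alpha=cn^{(1+\alpha)/2}$ cells.

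\subsubsection{Upper bound}
Fix a small $\varepsilon>0$, and put $s=n^{1-2\varepsilon}$. Almost surely, for all large $n$, there is an open circuit in $A(n^{1-\varepsilon},n/2)$. It is contained in $B(t)$, so all exterior cells lie outside it.

Let $u\in B(t)$ be an endpoint of an edge of $\bx B(t)$. The exterior cells give a closed arm from a neighborhood of $u$ to distance $s$. An optimal path from $0$ to $u$ exists and stays in $B(t)$, so it is disjoint from this arm. After its first vertex at distance at least $n^{1-\varepsilon}/2$ from $0$, its passage time is at most
\[
t-T_{n^{1-\varepsilon}/2}\le C\varepsilon(\log n)\,a(s),
\]
by Lemma~\ref{lem:growth} with $\varepsilon/2$ in place of $\varepsilon$. Here $C$ does not depend on $\varepsilon$. This part of the path gives a second arm from $u$ to distance $s$, with at most $C\varepsilon\log n$ cells that are $p_s$-closed.

Let $\eta>0$. If $\varepsilon$ is small enough, then by Lemma~\ref{lem:defects} and (P2), a given vertex has two such arms with probability at most $s^\eta\pi_2(s)\le n^{2\eta}\pi_2(n)$. By Markov's inequality, almost surely, for all large $n$, at most $n^{2+3\eta}\pi_2(n)$ vertices of $D(0,n)$ have them. As $\eta$ is arbitrary, the upper bound follows.

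Finally, the Harris inequality bounds $\pi_2(R)$ by $\pi_1(R)$ times the probability of a closed arm. This gives the inequality $\pi_2(R)\le R^{-c}\pi_1(R)$ used after the statement of the theorem.\qed

\section{Open questions}

Theorem~\ref{thm:formula} reduces the size of the boundary to the lower tail of $T_r$, which we have computed only for Bernoulli weights and for the distributions in Theorem~\ref{thm:dichotomy}(b).
\begin{question}
On $\T$, do all limit points of $\log\#\be B(t)/\log R$ lie in $[91/48,d_*]$, for every critical distribution? Do the distributions with $F(x)-1/2=\exp(-x^{-\beta})$ realize all values in the interior of this interval?
\end{question}

On $\Z^2$, the exterior boundary is itself a dual circuit, so each of its points has two closed arms. On $\T$, it need not be a circuit.
\begin{question}
Is $\#\bx B(t)=R^{7/4+o(1)}$ on $\T$? Is the correct order on $\Z^2$ given by the three-arm probability?
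\end{question}

Our proofs use open circuits to join paths at no cost, and this has no direct analogue in higher dimensions.
\begin{question}
If $d\ge3$ and $F(0)=p_c(\Z^d)$, is it still true that $\#\be B(t)=(\#B(t))^{1-o(1)}$?
\end{question}

\end{document}
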